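\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}

\begin{document}

\title{\bf\large SHARP RATE CONDITIONS FOR THE MOVING BLOCK BOOTSTRAP IN DYNAMIC MODELS FOR PANEL DATA}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In a linear $n\times m$ panel with fixed effects and unspecified feedback, the moving block bootstrap is known to reproduce the distribution of the within-group estimator, bias included, when $n=O(m)$. We derive the large-sample form of the bootstrap distribution without restricting $n/m$. The bootstrap can be made consistent if and only if $n=o(m^{5/3})$. With long blocks and a non-zero leading bias, its confidence intervals are conservative for every $n$. We also determine how much other methods can gain. The best rate available to data-independent resampling of the estimator is $n=o(m^3)$. A block bootstrap that demeans before it resamples is consistent when $n=o(m^{2\kappa-1})$, where $\kappa$ is determined by the moment and mixing conditions, and no method can improve on this rate.
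\end{abstract}

\section{Introduction}
The within-group estimator is biased when regressors respond to past errors (Nickell 1981). With $n$ units and $m$ periods, its bias is of order $1/m$ and its standard deviation is of order $1/\sqrt{nm}$. The bias therefore dominates in wide panels, where $n$ is much larger than $m$.

One response is to let the bootstrap reproduce the bias. Gon\c{c}alves and Kaffo (2015) do so for autoregressions and Higgins and Jochmans (2024) for likelihood models. Xu, Miao, Dhaene and Beyhum (2026) and Gong and Kim (2026) treat interactive effects, the former in parametric models and the latter with strictly exogenous regressors. For feedback of unknown form, the strongest result we know of is Theorem 2 of Higgins and Jochmans (2025), henceforth HJ. Extending Gon\c{c}alves (2011), they prove that the moving block bootstrap of K\"unsch (1989) is consistent if $n/m$ has a finite limit and the block length $q$ satisfies $q\to\infty$ and $q/m\to0$. Their theorem does not cover wide panels.

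This paper determines how far that theorem can be extended. We work under weaker moment and mixing conditions than HJ and obtain three sharp thresholds.

The first concerns the moving block bootstrap itself. We show that its distribution contains a spurious shift of order $\sqrt{n/m}/q$ and a spurious variance of order $nq/m^2$, and we find both constants. Some block length makes both vanish exactly when $n=o(m^{5/3})$. The extra variance also accounts for the conservative intervals that HJ report in their simulations.

The second concerns all schemes that resample the observations independently of their values and recompute the within-group estimator. None of them is consistent in general unless $n=o(m^3)$. Keeping a random half of each time series attains this rate.

The third concerns all methods. Suppose the data have $2r$ moments and mixing coefficients of order $h^{-s}$, and put $\kappa=s(1-1/r)$. A modified block bootstrap is consistent whenever $n=o(m^{2\kappa-1})$. Outside this range the distribution of the within-group estimator cannot be estimated consistently, uniformly over the model.

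Several ingredients have precedents. Galvao and Kato (2014) study the within-group estimator around its exact bias and show that resampling units captures its variance but not its bias. The rate $n=o(m^3)$ is familiar as a sufficient condition for the half-panel jackknife (Dhaene and Jochmans 2015; Chudik, Pesaran and Yang 2018), of which our half-panel bootstrap is a randomized version. Heller and Jochmans (2026) iterate the bootstrap to deal with the higher-order bias behind that rate. The orders $1/q$ and $q/m$ are those of the bias and variance of K\"unsch's (1989) variance estimator. Cattaneo, Crump and Jansson (2014) found, in another problem, that a quadratic term can inflate a bootstrap variance.

Section 2 gives the model and the sampling distribution. Section 3 contains the main theorem and its implications for inference. Section 4 treats other methods, Section 5 compares the theory with the simulations of HJ, and Section 6 concludes. Proofs are collected in the Appendix.

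\section{Linear regression with fixed effects}
For $1\le i\le n$ and $1\le t\le m$ we observe $(y_{it},x_{it})$, where
\[
y_{it}=\alpha_i+x_{it}'\beta+\varepsilon_{it},\qquad \E(\varepsilon_{it})=0,\qquad \E(x_{it}\varepsilon_{it})=0,
\]
and the $\alpha_i$ are unrestricted constants. All limits are taken as $m\to\infty$ and $n=n(m)\to\infty$. \emph{No condition links the two rates unless one is stated.} The parameters and the distribution of the data may change with $m$, and we call such a sequence an array. The constants in the assumptions stay fixed.

\begin{assumption}\label{a1}
For some $r>2$, $s>2r/(r-2)$ and $C<\infty$:

\noindent(i) $\E|x_{it}|^{2r}+\E|\varepsilon_{it}|^{2r}\le C$;

\noindent(ii) the processes $\{(x_{it},\varepsilon_{it})\}_{t\in\mathbb Z}$ are independent across $i$;

\noindent(iii) each is strictly stationary, with strong-mixing coefficients $a_i(h)\le Ch^{-s}$ for $h\ge1$.
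\end{assumption}

\noindent HJ require $s>4r/(r-2)$ and also bound the $2r$th moment of $x_{it}\varepsilon_{it}$.

Write $z_{it}=x_{it}-\E(x_{it})$ and $w_{it}=z_{it}\varepsilon_{it}$, and define
\[
\gamma(h)=\frac1n\sum_{i=1}^n\E(z_{it}\varepsilon_{i,t+h}),\quad
\varGamma(h)=\frac1n\sum_{i=1}^n\E(z_{it}z_{i,t+h}'),\quad
\varOmega_{n,\ell}=\mathrm{var}\Big(\frac1{\sqrt{n\ell}}\sum_{i=1}^n\sum_{t=1}^{\ell}w_{it}\Big).
\]
The next assumption is the same as in HJ.

\begin{assumption}\label{a2}
$\varGamma(0)\to\varSigma$ and $\varOmega_{n,m}\to\varOmega$, and both limits are positive definite.
\end{assumption}

Under Assumption \ref{a1}, $\gamma(h)$ and $\varGamma(h)$ are $O(|h|^{-\kappa})$, where
\[
\kappa\coloneqq s(1-1/r)>2 .
\]
Hence the vectors
\[
b\coloneqq-\sum_{h\in\mathbb Z}\gamma(h),\qquad d\coloneqq\sum_{h\in\mathbb Z}|h|\,\gamma(h),
\]
which may vary with the sample size, are bounded. As an example, take
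\begin{equation}\label{design}
x_{it}=u_{it}+\rho\,u_{i,t-1}+g\,\varepsilon_{i,t-1},
\end{equation}
with all $u_{it}$ and $\varepsilon_{it}$ independent standard normal. We call this design $(g,\rho)$. It satisfies our assumptions and those of HJ for all $r$ and $s$, and has $b=-g$ and $d=g$.

Let $\hat\beta$ be the within-group estimator, that is, the slope in the least-squares regression of $y_{it}$ on $x_{it}$ and unit dummies. In a wide panel it must be centered at
\[
B\coloneqq-\Big(m\varGamma(0)-\sum_{|h|<m}\big(1-\tfrac{|h|}m\big)\varGamma(h)\Big)^{-1}\sum_{|h|<m}\big(1-\tfrac{|h|}m\big)\gamma(h)
=\frac{\varGamma(0)^{-1}b}{m}+O(m^{-2}).
\]

\begin{theorem}\label{t1}
Under Assumptions \ref{a1}--\ref{a2}, $\sqrt{nm}(\hat\beta-\beta-B)$ converges in law to $N(0,\varUpsilon)$, where $\varUpsilon\coloneqq\varSigma^{-1}\varOmega\varSigma^{-1}$.
\end{theorem}

\noindent For identically distributed units and under stronger moment conditions, a result of this form is due to Galvao and Kato (2014).

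Our target is $F(a)\coloneqq\Pb(\sqrt{nm}(\hat\beta-\beta)\le a)$. Write $\Pb^*$ and $\E^*$ for probability and expectation given the data. As in HJ, a bootstrap statistic $R^*$ is \emph{consistent} if
\[
\sup_a|\Pb^*(R^*\le a)-F(a)|=o_P(1).
\]
Stochastic orders refer to the joint law of the data and the bootstrap draws. The symbol $\Rightarrow^*$ denotes weak convergence, in probability, of the law given the data.

\section{Moving block bootstrap}
Choose a block length $1\le q\le m/2$ and let $p=\lfloor m/q\rfloor$. Draw $\varpi_1,\dots,\varpi_p$ independently and uniformly from $\{0,\dots,m-q\}$. Form a panel with $pq$ periods by joining the cross-sections $\varpi_k+1,\dots,\varpi_k+q$ for $k=1,\dots,p$. Let $\hat\beta^*$ be the within-group estimator in that panel. When $q$ divides $m$ this is the scheme of HJ. Its behavior is governed by
\[
\sigma\coloneqq\frac{\sqrt{nq}}{m},\qquad \tau\coloneqq\frac1q\sqrt{\frac nm}.
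\]

\begin{theorem}\label{t2}
Let Assumptions \ref{a1}--\ref{a2} hold, and let $q\to\infty$ and $q/m\to0$.

\noindent(i) There are $(Z^*,\zeta^*)\Rightarrow^*N(0,\mathrm{diag}(\varUpsilon,1))$ such that
\[
\sqrt{nm}(\hat\beta^*-\hat\beta)=\sqrt{nm}\,B+Z^*+\tau\,\varSigma^{-1}d+\frac{2\sigma}{\sqrt3}\,\varSigma^{-1}b\,\zeta^*+o_P(1+\sigma+\tau).
\]
(ii) The statistic $\sqrt{nm}(\hat\beta^*-\hat\beta)$ is consistent if
\begin{equation}\label{rate}
\frac{nq}{m^2}\to0\qquad\text{and}\qquad\frac{n}{mq^2}\to0 .
\end{equation}
(iii) If $|b|$ and $|d|$ are bounded away from zero, it is consistent only if \eqref{rate} holds.
\end{theorem}

\noindent Condition \eqref{rate} holds automatically when $n=O(m)$, so Part (ii) contains Theorem 2 of HJ.

The first two terms in Part (i) reproduce Theorem \ref{t1}. The other two arise because the bias of $\hat\beta^*$ depends on how often nearby periods appear together in the bootstrap panel. Cutting the series into blocks separates a fraction $|h|/q$ of the pairs at lag $h$, and this gives the shift in $\tau$. The blocks that are drawn also overlap by a random amount. The overlap is the same for every unit, so its effect does not average out in the cross-section. This gives the noise in $\sigma$.

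The two errors pull the block length in opposite directions, and $\sigma^2\tau=(n/m^{5/3})^{3/2}$ does not involve $q$. This leads to the first threshold.

\begin{corollary}\label{c1}
If Assumptions \ref{a1}--\ref{a2} hold, $n=o(m^{5/3})$ and $q\asymp m^{1/3}$, then $\sqrt{nm}(\hat\beta^*-\hat\beta)$ is consistent. If $n/m^{5/3}\not\to0$, then in design $(1,0)$ it is inconsistent for every sequence of block lengths $1\le q\le m/2$.
\end{corollary}

\noindent The order $m^{1/3}$ is the only one for which \eqref{rate} holds throughout the range $n=o(m^{5/3})$.

Inconsistency need not cause under-coverage. Let $\theta=\Delta'\beta$ for a fixed $\Delta\ne0$, and let $\hat Q_a$ be the $a$-quantile of $\Delta'(\hat\beta^*-\hat\beta)$ under $\Pb^*$. The reverse-percentile interval of level $1-\alpha$ is
\[
\mathcal I=[\Delta'\hat\beta-\hat Q_{1-\alpha/2},\ \Delta'\hat\beta-\hat Q_{\alpha/2}].
\]
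Put $c_\alpha=\varPhi^{-1}(1-\alpha/2)$, $\upsilon^2=\Delta'\varUpsilon\Delta$ and
\begin{equation}\label{vstar}
\upsilon_*^2=\upsilon^2+\frac43\,\frac{nq}{m^2}\,(\Delta'\varSigma^{-1}b)^2 .
\end{equation}

\begin{corollary}\label{c2}
Let the conditions of Theorem \ref{t2} hold.

\noindent(i) Suppose that $q^3/m\to\infty$ and that $|\Delta'\varSigma^{-1}b|$ is bounded away from zero. Then, however fast $n$ grows,
\[
\Pb(\theta\in\mathcal I)=2\varPhi(c_\alpha\upsilon_*/\upsilon)-1+o(1)\ge1-\alpha+o(1),
\]
and $\mathcal I$ has length $2c_\alpha\upsilon_*(nm)^{-1/2}(1+o_P(1))$.

\noindent(ii) Suppose that $q^3/m\to0$, $\tau\to\infty$, and $|\Delta'\varSigma^{-1}d|$ is bounded away from zero. Then $\Pb(\theta\in\mathcal I)\to0$.
\end{corollary}

\noindent Long blocks thus protect coverage, but at a cost. Once $nq/m^2$ is large, the length of the interval is of order $\sqrt{q/m^3}$ and further units no longer shorten it.

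\section{Wider panels}
\subsection{Other resampling schemes}
Stack the data of unit $i$ in $X_i$ and $y_i$. We call a scheme \emph{plain} if it uses the statistic $\sqrt{nm}(\hat\beta^*-\hat\beta)$ with
\[
\hat\beta^*=\Big(\sum_{i=1}^nX_i'A_iX_i\Big)^{-1}\sum_{i=1}^nX_i'A_iy_i .
\]
Here the $A_i$ are positive semidefinite $m\times m$ matrices, not all zero, that annihilate the vector of ones. They are drawn independently of the data, from a joint law that depends only on $(n,m)$. The class includes the moving, circular, non-overlapping and stationary block bootstraps with non-random tuning parameters, whether the draws are common or unit-specific. It also includes resampling of units and non-negative random weighting.

One plain scheme is the \emph{half-panel bootstrap}. Independently for each unit, toss a fair coin to keep either the first or the last $\lfloor m/2\rfloor$ periods, and compute the within-group estimator from the retained data.

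\begin{theorem}\label{t3}
(i) Under Assumptions \ref{a1}--\ref{a2}, the half-panel bootstrap is consistent if $n=o(m^3)$.

\noindent(ii) If $n/m^3\not\to0$, every plain scheme is inconsistent in at least one of the designs $(0,0)$, $(1,0)$ and $(1,1)$.
\end{theorem}

\noindent The obstacle is that $\hat\beta^*$ must have twice the bias of $\hat\beta$. Resampling that doubles the bias of the numerator also changes the mean of the denominator, and the resulting error is of order $m^{-2}$.

\subsection{Demeaning before resampling}
Split the periods into six consecutive segments $I_1,\dots,I_6$ whose lengths differ by at most one. Let $\bar x_{i,j}$ and $\bar y_{i,j}$ be averages over $I_j$, with $j$ read modulo six. For $t\in I_j$ put
\[
\tilde x_{it}=x_{it}-\bar x_{i,j+2},\qquad \dot x_{it}=x_{it}-\bar x_{i,j+4},\qquad \dot y_{it}=y_{it}-\bar y_{i,j+4},
\]
and define
\[
\tilde\beta=\Big(\sum_{i,t}\tilde x_{it}\dot x_{it}'\Big)^{-1}\sum_{i,t}\tilde x_{it}\dot y_{it}.
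\]
An observation and its two averages come from three mutually distant segments. This combines long differencing (Griliches and Hausman 1986) with the use of a separate fold for each nuisance parameter (Newey and Robins 2018).

Now apply the block resampling of Section 3 to the cross-sections of $(\tilde x_{it},\dot x_{it},\dot y_{it})$. Compute $\tilde\beta^*$ by the same formula, without demeaning again, and set
\[
\tilde R^*\coloneqq\sqrt{nm}\,\big\{(\hat\beta-\tilde\beta)+(\tilde\beta^*-\tilde\beta)\big\}.
\]
The first difference supplies the bias of $\hat\beta$ and the second its sampling noise. The scheme is not plain, and Theorem \ref{t3} shows that some such departure is needed.

\begin{theorem}\label{t4}
Let Assumptions \ref{a1}--\ref{a2} hold, and let $q\to\infty$ and $q/m\to0$. If $n=o(m^{2\kappa-1})$, then $\tilde R^*$ is consistent.
\end{theorem}

\noindent The procedure does not use $r$ or $s$, and any block length allowed by HJ will do. The exponent $2\kappa-1$ always exceeds three. Under the mixing condition of HJ it exceeds seven, and under geometric mixing every polynomial growth rate of $n$ is covered.

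Our last result shows that the exponent cannot be raised.

\begin{theorem}\label{t5}
Fix $r>2$ and $s>2r/(r-2)$, and suppose that $n/m^{2\kappa-1}\not\to0$. For every sequence of estimators $\hat F$, possibly randomized, there is an array with one regressor that satisfies Assumptions \ref{a1}--\ref{a2} with these $r$ and $s$, and along which $\sup_a|\hat F(a)-F(a)|$ does not converge to zero in probability.
\end{theorem}

\section{Numerical illustration}
HJ simulate a Gaussian first-order autoregression with $\beta=1/2$ and $n=100$. In that model $\varUpsilon=3/4$ and $\varSigma^{-1}b=-3/2$, so \eqref{vstar} becomes $\upsilon_*^2=3/4+3nq/m^2$. Table \ref{tab} compares $3.92\,\upsilon_*/\sqrt{nm}$ with the average length of the 95\% reverse-percentile interval in their Table 1. The last column is the length $3.92\,\upsilon/\sqrt{nm}$ implied by their limit theory. We ran no new simulations.

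\begin{table}[ht]
\centering
\caption{Length of the reverse-percentile interval, $n=100$}\label{tab}
\medskip
\begin{tabular}{llcccccc}
\hline\hline
$m$ & & $q=2$ & $q=4$ & $q=6$ & $q=8$ & $q=10$ & HJ limit\\ \hline
25 & simulated & .0899 & .1204 & .1428 & .1348 & .1220 & .0679\\
 & formula & .1025 & .1281 & .1494 & .1680 & .1847 & \\
50 & simulated & .0519 & .0576 & .0633 & .0677 & .0719 & .0480\\
 & formula & .0552 & .0615 & .0672 & .0725 & .0774 & \\
100 & simulated & .0346 & .0355 & .0364 & .0373 & .0382 & .0339\\
 & formula & .0353 & .0366 & .0378 & .0390 & .0402 & \\ \hline\hline
\end{tabular}
\end{table}

For $m\ge50$ the formula is within 8\% of every simulated length and tracks its growth in $q$. For $m=25$ it accounts for the doubling of the length at $q=6$. It overshoots at $q\ge8$, where the panel holds only about three blocks.

\section{Concluding remarks}
The condition $n=O(m)$ can be relaxed to $n=o(m^{5/3})$ for the moving block bootstrap, to $n=o(m^3)$ for plain resampling, and to $n=o(m^{2\kappa-1})$ for general methods. None of these rates can be improved.

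Two qualifications apply. First, like the theorems of HJ, ours assume independent units. Second, Theorem \ref{t5} is sharp for Assumption \ref{a1}, which is weaker than its counterpart in HJ. Under their assumptions the first two thresholds are unchanged. The third exponent then lies between $2s(1-1/r)-1$ and $2s(1-1/(2r))-1$, by Theorem \ref{t4} and by Theorem \ref{t5} with $2r$ in place of $r$. We have not determined its exact value in that smaller model.

\appendix
\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}\setcounter{equation}{0}
\renewcommand{\thelemma}{A.\arabic{lemma}}

The constant $C$ may change from line to line. Besides standard results for independent variables we use three inequalities.

\medskip\noindent
(I) (Davydov's inequality; Hall and Heyde 1980, Corollary A.2.) If the mixing coefficient between $U$ and $V$ is $a$ and $\mu>2$, then $|\mathrm{cov}(U,V)|\le8a^{1-2/\mu}\|U\|_\mu\|V\|_\mu$.

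\medskip\noindent
(II) (Shao and Yu 1996, Theorem 4.1.) Let $2<\nu<\mu$. Let $X_t$ be centered, not necessarily stationary, with mixing coefficients at most $Ch^{-s}$, where $s>\nu\mu/(2(\mu-\nu))$. Then $\E|\sum_{t\le\ell}X_t|^\nu\le K\ell^{\nu/2}\max_t\|X_t\|_\mu^\nu$, where $K$ depends only on $(\nu,\mu,s,C)$.

\medskip\noindent
(III) (Haeusler 1988, Theorem 1.) For martingale differences $D_k$ with $V=\sum_k\E(D_k^2|\mathcal F_{k-1})$, and $\nu>2$,
\[
\sup_a\Big|\Pb\Big(\sum_kD_k\le a\Big)-\varPhi(a)\Big|\le C_\nu\Big(\sum_k\E|D_k|^\nu+\E|V-1|^{\nu/2}\Big)^{1/(\nu+1)} .
\]

By (I) with $\mu=2r$,
\begin{equation}\label{cov}
|\E(z_{it}\varepsilon_{i,t+h})|+|\E(z_{it}z_{i,t+h}')|\le C(1+|h|)^{-\kappa}.
\end{equation}
By (I) with $\mu=r$, the autocovariances of $w_{it}$ and of $z_{it}z_{it}'$ are at most $C(1+|h|)^{-s(1-2/r)}$, and $s(1-2/r)>2$. So, for constants $c_t$ and for $\ell\le m$,
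\begin{equation}\label{var}
\E\Big|\sum_tc_tw_{it}\Big|^2+\E\Big|\sum_tc_t\{z_{it}z_{it}'-\E(z_{it}z_{it}')\}\Big|^2\le C\sum_tc_t^2,\qquad|\varOmega_{n,\ell}-\varOmega_{n,m}|\le\frac C\ell .
\end{equation}
Fix $\nu\in(2,\min(r,4))$ so close to $2$ that $s>\nu r/(2(r-\nu))$. By (II) with exponents $(4,2r)$ and $(\nu,r)$,
\begin{equation}\label{mom}
\E\Big|\sum_{t\le m}c_tz_{it}\Big|^4+\E\Big|\sum_{t\le m}c_t\varepsilon_{it}\Big|^4\le Cm^2\max_tc_t^4,\qquad\E\Big|\sum_{t\le\ell}w_{it}\Big|^\nu\le C\ell^{\nu/2}.
\end{equation}

\subsection*{Proof of Theorem \ref{t1}}
We prove an expansion that also covers the bootstrap estimators. Call weights $\omega=(\omega_{it})$ \emph{admissible} if they are non-negative and independent of the data, $\sum_t\omega_{it}=m$ for each $i$, and $\bar\omega\coloneqq\max_{i,t}\omega_{it}=O_P(\log m)$. Let $\hat\beta(\omega)$ be the weighted within-group estimator. With $Z_i=\sum_t\omega_{it}z_{it}$ and $E_i=\sum_t\omega_{it}\varepsilon_{it}$, define
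\[
L(\omega)=\frac1{\sqrt{nm}}\sum_{i,t}\omega_{it}w_{it},\quad
G(\omega)=\frac1{nm}\sum_i\E(Z_iE_i|\omega),\quad
G_z(\omega)=\frac1{nm}\sum_i\E(Z_iZ_i'|\omega),
\]
and $B(\omega)=-(m\varGamma(0)-G_z(\omega))^{-1}G(\omega)$. Unit weights give $\hat\beta(1)=\hat\beta$, $B(1)=B$ and $G(1)=-b+O(1/m)$.

\begin{lemma}\label{l1}
For admissible weights, $L(\omega)=O_P(\sqrt{\log m})$ and
\begin{align*}
\sqrt{nm}\,(\hat\beta(\omega)-\beta-B(\omega))&=\varGamma(0)^{-1}L(\omega)+o_P(1),\\
B(\omega)&=-\varGamma(0)^{-1}G(\omega)/m+O_P(\bar\omega^2/m^2).
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{var}, $\E(|L(\omega)|^2|\omega)\le C\bar\omega$. By \eqref{cov}, $|G(\omega)|+|G_z(\omega)|\le C\bar\omega$, which gives the last claim. Next, $\hat\beta(\omega)-\beta=J^{-1}S$, where
\[
S=\frac1{nm}\sum_i\Big(\sum_t\omega_{it}w_{it}-\frac{Z_iE_i}m\Big),\qquad
J=\frac1{nm}\sum_i\Big(\sum_t\omega_{it}z_{it}z_{it}'-\frac{Z_iZ_i'}m\Big).
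\]
Put
\[
R=\sqrt{nm}\,(S+G(\omega)/m)-L(\omega),\qquad D=J-\varGamma(0)+G_z(\omega)/m .
\]
Given $\omega$, both are sums over $i$ of independent centered terms. By \eqref{var}, \eqref{mom} and the Cauchy--Schwarz inequality,
\[
\E(|R|^2|\omega)\le\frac{C\bar\omega^4}m,\qquad\E(|D|^2|\omega)\le\frac{C\bar\omega^4}{nm}.
\]
The definition of $B(\omega)$ gives the identity
\[
\sqrt{nm}\,(\hat\beta(\omega)-\beta-B(\omega))=J^{-1}\big(L(\omega)+R-\sqrt{nm}\,DB(\omega)\big).
\]
Here $R=o_P(1)$, $\sqrt{nm}\,DB(\omega)=O_P(\log^3m/m)$, and $J^{-1}-\varGamma(0)^{-1}=O_P(\log^2m/\sqrt m)$. The expansion follows.
\end{proof}

Now $L(1)=n^{-1/2}\sum_i(m^{-1/2}\sum_tw_{it})$. The terms in parentheses are independent and centered, with bounded $\nu$th moments by \eqref{mom}. Lyapunov's theorem shows that $L(1)$ converges in law to $N(0,\varOmega)$, and Lemma \ref{l1} completes the proof. \qed

\medskip
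By Theorem \ref{t1} and P\'olya's theorem, $R^*$ is consistent if and only if
\begin{equation}\label{equiv}
T^*\coloneqq R^*-\sqrt{nm}\,B\Rightarrow^*N(0,\varUpsilon).
\end{equation}
In that case $T^*$ also converges to $N(0,\varUpsilon)$ unconditionally, by bounded convergence.

\subsection*{Proof of Theorem \ref{t2}}
Let $M=m-q+1$, and let $N_t$ count the drawn blocks that contain period $t$. Then $\hat\beta^*=\hat\beta(\omega)$ with $\omega_{it}=\omega_t=mN_t/(pq)$. Each $N_t$ is binomial with mean at most $pq/M\le2$, so $\Pb(\max_tN_t\ge j)\le m2^j/j!$. Taking $j=\lceil\log m\rceil$ and using $pq\ge m/2$ shows that these weights are admissible for every $q\le m/2$.

Let $\varpi$ be a generic draw. For an even function $f$ on $\mathbb Z$ put $\bar f(u)=\E^*f(u-\varpi)$ and
\[
f^\circ(u,v)=f(u-v)-\bar f(u)-\bar f(v)+\E^*\bar f(\varpi).
\]
This kernel has mean zero in each argument, and its second moment is at most $\E^*|f(\varpi_1-\varpi_2)|^2$. Hence
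\begin{equation}\label{deg}
\E^*\Big|\frac1p\sum_{k\ne l}f^\circ(\varpi_k,\varpi_l)\Big|^2\le\frac2M\sum_u|f(u)|^2 .
\end{equation}
Define $\varLambda(u)=(1-|u|/q)_+$, $H=\varLambda^\circ$, and $U=p^{-1}\sum_{k\ne l}H(\varpi_k,\varpi_l)$. By \eqref{deg}, $U=O_P(\sqrt{q/m})$.

\begin{lemma}\label{l2}
If $q/m\to0$, then
\[
G(\omega)=\sum_h\gamma(h)\varLambda(h)-b-bU+O_P\big(q/m+(qm)^{-1/2}\big).
\]
\end{lemma}

\begin{proof}
We have $G(\omega)=m^{-1}\sum_{t,t'}\omega_t\omega_{t'}\gamma(t'-t)$. Grouping by pairs of blocks and symmetrizing gives, for every $q$,
\begin{equation}\label{G}
G(\omega)=\frac m{pq}\cdot\frac1p\sum_{k,l}K(\varpi_k-\varpi_l),\qquad K(u)=\sum_h\gamma(h)\frac{\varLambda(u-h)+\varLambda(u+h)}2 .
\end{equation}
The terms with $k=l$ contribute $K(0)=\sum_h\gamma(h)\varLambda(h)$ to the second factor. The others contribute
\begin{equation}\label{hoef}
\frac1p\sum_{k\ne l}K^\circ(\varpi_k,\varpi_l)+(p-1)\Big(\frac2p\sum_k\bar K(\varpi_k)-\E^*\bar K(\varpi)\Big).
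\end{equation}

As $\sum_u\varLambda(u)=q$ and $\sum_h|h||\gamma(h)|\le C$, we have $\sum_uK(u)=-qb$ and $\sum_u|u||K(u)|\le Cq^2$. The sum $M\bar K(v)$ contains $K(u)$ exactly when $v-M<u\le v$. For a given $u$ this fails for at most $|u|$ values of $v\in\{0,\dots,M-1\}$. Therefore
\[
\E^*|\bar K(\varpi)+qb/M|\le M^{-2}\sum_u|u||K(u)|\le Cq^2/m^2 .
\]
Since $(p-1)q/M=1+O(q/m)$, the second term of \eqref{hoef} is $-b+O_P(q/m)$.

For the first term, write $K=-b\varLambda+e$. The $\ell^2$ norm of $\varLambda(\cdot-h)-\varLambda$ is at most $|h|\sqrt{2/q}$, so $\sum_u|e(u)|^2\le C/q$ by Minkowski's inequality. By \eqref{deg} the first term is $-bU+O_P((qm)^{-1/2})$. Finally, $m/(pq)=1+O(q/m)$.
\end{proof}

\begin{lemma}\label{l3}
Let $q\to\infty$ and $q/m\to0$, and put $\zeta^*=\frac{\sqrt3}2\sqrt{m/q}\;U$. Then
\[
(L(\omega)-L(1),\,\zeta^*)\Rightarrow^*N(0,\mathrm{diag}(\varOmega,1)).
\]
\end{lemma}

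\begin{proof}
By the Cram\'er--Wold device it suffices to prove $\lambda'(L(\omega)-L(1))+\lambda_0\zeta^*\Rightarrow^*N(0,1)$ for fixed $(\lambda,\lambda_0)$ with $\lambda'\varOmega\lambda+\lambda_0^2=1$. Steps 1 and 2 adapt the treatment of the linear term in HJ. Steps 3 and 4 follow the martingale approach of Hall (1984) to degenerate $U$-statistics.

\emph{Step 1: centering.} Put
\[
X_{iu}=q^{-1/2}\sum_{t=1}^q\lambda'w_{i,u+t},\qquad X_u=n^{-1/2}\sum_iX_{iu},\qquad\bar X=\E^*X_\varpi .
\]
Then $\lambda'L(\omega)=\sqrt{m/(pq)}\,p^{-1/2}\sum_kX_{\varpi_k}$. We have $\E^*\omega_t=m/M$ for $q\le t\le m-q+1$, and $0\le\E^*\omega_t\le2$ for the other periods. So $\sum_t(\E^*\omega_t-1)^2\le Cq$, and \eqref{var} gives $\E^*L(\omega)-L(1)=O_P(\sqrt{q/m})$. In particular $\bar X=\sqrt{q/m}\,\lambda'\E^*L(\omega)=o_P(1)$.

\emph{Step 2: the variance of a block.} Write
\[
\E^*X_\varpi^2=\frac1n\sum_i\Big(\frac1M\sum_uX_{iu}^2\Big)+\frac1n\sum_{i\ne j}\Big(\frac1M\sum_uX_{iu}X_{ju}\Big).
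\]
The first term is an average of independent variables that are bounded in $L^{\nu/2}$ by \eqref{mom}. Its mean is $\lambda'\varOmega_{n,q}\lambda$, so by \eqref{var} it converges in probability to $\lambda'\varOmega\lambda$. In the second term the summands are centered, and uncorrelated across unordered pairs $\{i,j\}$. Each has second moment
\[
M^{-2}\sum_{u,v}\E(X_{iu}X_{iv})\E(X_{ju}X_{jv})\le Cq/M,
\]
because $|\E(X_{ju}X_{jv})|\le C$ and $\sum_v|\E(X_{iu}X_{iv})|\le Cq$. Hence
\[
\hat V\coloneqq\E^*(X_\varpi-\bar X)^2=\lambda'\varOmega\lambda+o_P(1).
\]
Also, $\E|X_u|^\nu\le C$ by \eqref{mom} and the Marcinkiewicz--Zygmund inequality, so $\E^*|X_\varpi-\bar X|^\nu=O_P(1)$.

\emph{Step 3: the martingale.} By Steps 1 and 2, the linear combination equals $\sum_kD_k+o_P(1)$, where
\[
D_k=\frac{X_{\varpi_k}-\bar X}{\sqrt p}+\lambda_0cY_k,\qquad Y_k=\sum_{l<k}H(\varpi_k,\varpi_l),\qquad c=\frac{\sqrt{3m/q}}p .
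\]
Under $\Pb^*$ the $D_k$ are martingale differences, and $pc^2\to3$. From $0\le\varLambda\le1$, $0\le\bar\varLambda\le q/M$ and $\sum_u\varLambda(u)^2=(2q^2+1)/(3q)$ we get
\begin{equation}\label{H}
|H|\le2,\qquad\max_u\E^*|H(u,\varpi)|\le C/p,\qquad p\,\E^*H(\varpi_1,\varpi_2)^2\to2/3 .
\end{equation}
Given $\varpi_k$, the variable $Y_k$ is a sum of fewer than $p$ independent centered terms whose second and fourth moments are at most $C/p$. So $\E^*Y_k^4\le C$, and $\sum_k\E^*|D_k|^\nu=O_P(p^{1-\nu/2})=o_P(1)$.

\emph{Step 4: the conditional variance.} Let
\[
\phi(v)=\E^*\{(X_\varpi-\bar X)H(\varpi,v)\},\qquad H_2(v,v')=\E^*\{H(\varpi,v)H(\varpi,v')\}.
\]
The sum of the conditional variances of the $D_k$ is
\begin{align*}
V=\hat V&+\frac{2\lambda_0c}{\sqrt p}\sum_l(p-l)\phi(\varpi_l)+\lambda_0^2c^2\sum_l(p-l)H_2(\varpi_l,\varpi_l)\\
&+2\lambda_0^2c^2\sum_{l'<l}(p-l)H_2(\varpi_l,\varpi_{l'}).
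\end{align*}
By \eqref{H} and the Cauchy--Schwarz inequality, $\phi(v)^2\le(C/p)\,\E^*\{(X_\varpi-\bar X)^2|H(\varpi,v)|\}$. Averaging over $v$ gives $\E^*\phi(\varpi)^2\le C\hat V/p^2$. As $\E^*\phi(\varpi)=0$, the second term of $V$ has second moment at most $C\hat V/p$.

By \eqref{H}, $|H_2|\le C/p$ and $\E^*|H_2(\varpi_1,\varpi_2)|\le C/p^2$. The third term therefore has variance $O(1/p)$, and its mean is
\[
\lambda_0^2c^2\,\frac{p(p-1)}2\,\E^*H(\varpi_1,\varpi_2)^2\to\lambda_0^2 .
\]
The summands of the fourth term are centered and uncorrelated, and $\E^*H_2(\varpi_1,\varpi_2)^2\le C/p^3$. So its second moment is $O(1/p)$.

Thus $\E^*(V-1)^2=o_P(1)$. Inequality (III), applied under $\Pb^*$, finishes the proof.
\end{proof}

\paragraph{Part (i).} By \eqref{cov}, $\sum_h\gamma(h)\varLambda(h)=-b-d/q+O(q^{1-\kappa})$, and the remainder is $o(1/q)$. Lemma \ref{l2} then gives
\[
2G(1)-G(\omega)=\frac dq+\frac2{\sqrt3}\sqrt{\frac qm}\;b\,\zeta^*+o_P\Big(\frac1q+\sqrt{\frac qm}\Big).
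\]
Set $Z^*=\varGamma(0)^{-1}(L(\omega)-L(1))$. Applying Lemma \ref{l1} to $\omega$ and to unit weights,
\begin{equation}\label{T}
\sqrt{nm}(\hat\beta^*-\hat\beta-B)=Z^*+\sqrt{\frac nm}\Big\{\varGamma(0)^{-1}(2G(1)-G(\omega))+O_P\Big(\frac{\log^2m}m\Big)\Big\}+o_P(1).
\end{equation}
Since $\log^2m/m=o(\sqrt{q/m})$ and $\varGamma(0)\to\varSigma$, the last two displays and Lemma \ref{l3} prove Part (i).

\paragraph{Part (ii).} Condition \eqref{rate} says that $\sigma+\tau\to0$. Part (i) then gives \eqref{equiv}.

\paragraph{Part (iii).} Suppose \eqref{equiv} holds. Take any subsequence along which $b\to b_0$, $d\to d_0$, and $(1,\sigma,\tau)/(1+\sigma+\tau)\to(\rho_0,\rho_1,\rho_2)$. By Part (i), $T^*/(1+\sigma+\tau)$ converges in law to
\[
N\big(\rho_2\varSigma^{-1}d_0,\ \rho_0^2\varUpsilon+\tfrac43\rho_1^2\varSigma^{-1}b_0b_0'\varSigma^{-1}\big).
\]
By \eqref{equiv} the limit is also $N(0,\rho_0^2\varUpsilon)$. As $b_0$ and $d_0$ are non-zero, $\rho_1=\rho_2=0$. Every subsequence contains a subsequence of this kind, so $\sigma+\tau\to0$. \qed

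\subsection*{Proofs of Corollaries \ref{c1} and \ref{c2}}
\paragraph{Corollary \ref{c1}.} If $q\asymp m^{1/3}$, then $\sigma^2\asymp\tau^2\asymp n/m^{5/3}$, which gives the first claim.

For the second, suppose the statistic is consistent in design $(1,0)$, and pass to a subsequence on which $n/m^{5/3}$ is bounded away from zero. Equation \eqref{T} holds for every $q\le m/2$, with $Z^*=O_P(\sqrt{\log m})$. As $T^*$ is tight and $G(1)\to1$, it implies that $G(\omega)\to2$ in probability. Along a further subsequence one of three cases occurs.

If $q\to\infty$ and $q/m\to0$, Theorem \ref{t2}(iii) gives $\sigma^2\tau\to0$. This contradicts $\sigma^2\tau=(n/m^{5/3})^{3/2}$.

If $q$ is constant, Lemma \ref{l2} gives $G(\omega)\to2-1/q$, a contradiction.

If $q/m\to c_0\in(0,1/2]$ and $p\ge2$ is constant, then by \eqref{G}, $G(\omega)$ converges in law to
\[
(p^2c_0)^{-1}\sum_{k,l}(1-|U_k-U_l|/c_0)_+ ,
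\]
where the $U_k$ are independent and uniform on $[0,1-c_0]$. This is a continuous, non-constant function of the $U_k$. The limit is thus non-degenerate, again a contradiction. \qed

\paragraph{Corollary \ref{c2}.} Let $T=\sqrt{nm}\,\Delta'(\hat\beta-\beta-B)$, which converges in law to $N(0,\upsilon^2)$. Put $\hat t_a=\sqrt{nm}(\hat Q_a-\Delta'B)$, the bootstrap $a$-quantile of $\Delta'T^*$. Then $\theta\in\mathcal I$ exactly when $\hat t_{\alpha/2}\le T\le\hat t_{1-\alpha/2}$. Note that $\tau/\sigma=\sqrt{m/q^3}$.

In case (i), $\tau=o(\sigma)$ and $\upsilon_*\asymp1+\sigma$. Theorem \ref{t2}(i), applied along subsequences on which $\upsilon/\upsilon_*$ converges, gives $\Delta'T^*/\upsilon_*\Rightarrow^*N(0,1)$. So $\hat t_a/\upsilon_*=\varPhi^{-1}(a)+o_P(1)$. Both claims follow, since $\upsilon_*\ge\upsilon$.

In case (ii), $1+\sigma=o(\tau)$, so $\hat t_a/\tau=\Delta'\varSigma^{-1}d+o_P(1)$ for each $a\in(0,1)$. The two quantiles diverge with a common sign, while $T$ is tight. \qed

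\subsection*{Proof of Theorem \ref{t3}}
\paragraph{Part (i).} Let $\ell=\lfloor m/2\rfloor$, and let $e_i=1$ if unit $i$ keeps its first $\ell$ periods and $e_i=-1$ otherwise. The weights equal $m/\ell$ on retained periods and zero elsewhere, so they are admissible and bounded. By stationarity,
\[
G(\omega)=\frac m\ell\sum_{|h|<\ell}\Big(1-\frac{|h|}\ell\Big)\gamma(h)=-2b+O(1/m).
\]
By Lemma \ref{l1}, $B(\omega)-2B=O_P(m^{-2})$. When $n=o(m^3)$ we therefore have
\[
T^*=\varGamma(0)^{-1}(L(\omega)-L(1))+o_P(1).
\]
The mean $\E^*\omega_{it}$ equals $1+O(1/m)$ in all but at most one period, where it is zero. So, by \eqref{var},
\[
L(\omega)-L(1)=\frac1{\sqrt n}\sum_ie_iV_i+o_P(1),\qquad V_i=\frac{\sqrt m}{2\ell}\Big(\sum_{t\le\ell}w_{it}-\sum_{t>m-\ell}w_{it}\Big).
\]
The covariance between the two sums in $V_i$ is bounded. Hence $n^{-1}\sum_i\E(V_iV_i')=\varOmega_{n,\ell}+O(1/m)\to\varOmega$. The $V_i$ are independent and bounded in $L^\nu$, so $n^{-1}\sum_iV_iV_i'\to\varOmega$ and $n^{-\nu/2}\sum_i|V_i|^\nu\to0$ in probability. Inequality (III) under $\Pb^*$ and the Cram\'er--Wold device give \eqref{equiv}.

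\paragraph{Part (ii).} Take $\beta=0$ and $\alpha_i=0$, and suppose a plain scheme is consistent in all three designs. Rescale $A=(A_1,\dots,A_n)$ so that $\sum_i\mathrm{tr}A_i=1$, and put
\[
\lambda=\sum_i\sum_{t<m}(A_i)_{t,t+1},\qquad f^2=nm\sum_i\mathrm{tr}A_i^2 .
\]
Positive semidefiniteness gives $|\lambda|\le1$. The law of $(\lambda,f)$ is the same in all designs.

\emph{Step 1: $f$ is tight.} In design $(0,0)$ we have $B=0$, so $\sqrt{nm}\,\hat\beta^*$ is tight. Given $A$ and the regressors, it is centered normal with variance $V_1/V_2^2$, where
\[
V_1=nm\sum_iX_i'A_i^2X_i,\qquad V_2=\sum_iX_i'A_iX_i .
\]
Given $A$, $V_1$ has mean $f^2$ and second moment at most $3f^4$. By the Paley--Zygmund inequality, $V_1\ge f^2/2$ with probability at least $1/12$. As $V_2$ has mean one, $V_2>24$ with probability at most $1/24$. Consequently $\Pb(\sqrt{nm}\,|\hat\beta^*|\ge f/34\mid A)\ge1/80$, and $f$ must be tight.

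\emph{Step 2: the scheme must double $\lambda$.} Consider design $(1,\rho)$ with $\rho\in\{0,1\}$, where $\varSigma=2+\rho^2$. Given $A$, the numerator and denominator of $\hat\beta^*$ have means $\lambda$ and $\varSigma+2\rho\lambda\ge1$. They are quadratic forms in Gaussian vectors whose covariance matrices have bounded operator norm. Their conditional variances are therefore at most $Cf^2/(nm)$, and
\[
\hat\beta^*=h(\lambda)+O_P((nm)^{-1/2}),\qquad h(\lambda)\coloneqq\frac\lambda{\varSigma+2\rho\lambda}.
\]
The estimator $\hat\beta$ is the special case in which each $A_i$ is the centering matrix divided by $n(m-1)$. There $\lambda=-1/m$, $f$ is bounded, and $B=h(-1/m)$. For $\rho=0$, $h$ is linear, and tightness of $T^*$ shows that
\[
\eta\coloneqq\sqrt{nm}\,(\lambda+2/m)
\]
is tight. In particular $\lambda=o_P(1)$.

\emph{Step 3: the contradiction.} Let $\xi$ be $\sqrt{nm}$ times the difference between the numerators of $\hat\beta^*$ and $\hat\beta$, each centered at its mean given $A$. Then $\E(\xi|A)=0$ and $\E(\xi^2|A)\le C(1+f^2)$. Because $\lambda=o_P(1)$,
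\[
T^*=\sqrt{nm}\,\{h(\lambda)-2h(-1/m)\}+\xi/\varSigma+o_P(1).
\]
Direct calculation gives
\[
\sqrt{nm}\,\{h(\lambda)-h(-2/m)\}=\frac\eta\varSigma+o_P(1),\qquad h(-2/m)-2h(-1/m)=-\frac{4\rho}{\varSigma^2m^2}(1+o(1)).
\]
Hence
\[
\varSigma T^*=\eta+\xi-\frac{4\rho}\varSigma\sqrt{\frac n{m^3}}\,(1+o(1))+o_P(1).
\]
Taking $\rho=1$, tightness shows that $n/m^3$ is bounded. So there is a subsequence on which $\sqrt{n/m^3}\to c_0\in(0,\infty)$ and $(\eta,f,\xi)$ converges in law in both designs. Denote the limits by a subscript $\infty$. Then
\[
W\coloneqq\eta_\infty+\xi_\infty-4\rho c_0/\varSigma
\]
is centered normal. For continuous $\psi$ with compact support, $\xi\psi(\eta,f)$ has mean zero and is bounded in $L^2$. Thus $\E\{\xi_\infty\psi(\eta_\infty,f_\infty)\}=0$ for all such $\psi$, which gives
\[
\E(W\mid\eta_\infty,f_\infty)=\eta_\infty-4\rho c_0/\varSigma .
\]
So $\eta_\infty$ is integrable, with mean $0$ if $\rho=0$ and mean $4c_0/3$ if $\rho=1$. But its law does not depend on $\rho$. \qed

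\subsection*{Proof of Theorem \ref{t4}}
Let $\omega$ be either unit weights or the block weights from the proof of Theorem \ref{t2}. The corresponding estimator, $\tilde\beta$ or $\tilde\beta^*$, satisfies
\[
\tilde\beta(\omega)-\beta=\Big(\sum_{i,t}\omega_t\tilde x_{it}\dot x_{it}'\Big)^{-1}\sum_i\Big(\sum_t\omega_tw_{it}+R_i\Big),
\]
where, with bars again denoting segment averages,
\[
R_i=\sum_{j=1}^6\sum_{t\in I_j}\omega_t\big(\bar z_{i,j+2}\,\bar\varepsilon_{i,j+4}-z_{it}\,\bar\varepsilon_{i,j+4}-\bar z_{i,j+2}\,\varepsilon_{it}\big).
\]
Any two of $I_j$, $I_{j+2}$ and $I_{j+4}$ are at least $\lfloor m/6\rfloor$ periods apart. By \eqref{cov}, each of the three products has mean $O(m^{-\kappa})$. As $\sum_t\omega_t=m$, we get $|\E(R_i|\omega)|\le Cm^{1-\kappa}$.

By \eqref{mom}, segment averages have $L^4$ norm at most $C/\sqrt m$. Given $\omega$, weighted segment sums have $L^4$ norm at most $C\bar\omega\sqrt m$. So $\E(|R_i|^2|\omega)\le C\bar\omega^2$. The $R_i$ are independent given $\omega$, and therefore
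\[
\frac1{\sqrt{nm}}\sum_iR_i=O(\sqrt{nm}\,m^{-\kappa})+O_P(\log m/\sqrt m)=o_P(1).
\]
The same bounds with $z'$ in place of $\varepsilon$, together with \eqref{var}, give $(nm)^{-1}\sum_{i,t}\omega_t\tilde x_{it}\dot x_{it}'=\varSigma+o_P(1)$. By Lemma \ref{l3}, $L(\omega)=O_P(1)$. It follows that
\[
\sqrt{nm}(\tilde\beta(\omega)-\beta)=\varSigma^{-1}L(\omega)+o_P(1).
\]
Comparing with Lemma \ref{l1}, $\sqrt{nm}(\hat\beta-\tilde\beta)=\sqrt{nm}\,B+o_P(1)$. Hence
\[
\tilde R^*-\sqrt{nm}\,B=\varSigma^{-1}(L(\omega)-L(1))+o_P(1)
\]
for the block weights, and Lemma \ref{l3} gives \eqref{equiv}. \qed

\subsection*{Proof of Theorem \ref{t5}}
We use Le Cam's two-point method. The two models contain rare, long-lasting shifts whose durations cannot be seen in $m$ periods.

\emph{Step 1: two models.} Let all $u_{it}$, $e_{it}$ and $\xi_{it}$ be independent. The $u_{it}$ and $e_{it}$ are standard normal. Each $\xi_{it}$ equals $1$ or $-1$ with probability $m^{-s-1}/2$ each, and is zero otherwise. Let $f_0$ be the indicator of $[0,4m)$, and for $j=1,2$ let $f_j$ be the indicator of $[m,(j+1)m)$. Put
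\[
S^{(j)}_{it}=m^{s/(2r)}\sum_{k\in\mathbb Z}\xi_{ik}f_j(t-k),\qquad j=0,1,2 .
\]
Model $j\in\{1,2\}$ is
\[
x_{it}=u_{it}+S^{(0)}_{it},\qquad y_{it}=\alpha_i+e_{it}+S^{(j)}_{it}.
\]
Here $\mathrm{var}(x_{it})=1+4m^{-\kappa}$ and $\mathrm{cov}(x_{it},y_{it})=jm^{-\kappa}$. So the regression model of Section 2 holds with
\[
\beta_j=\frac{jm^{-\kappa}}{1+4m^{-\kappa}},\qquad\varepsilon_{it}=e_{it}+S^{(j)}_{it}-\beta_jx_{it}.
\]

\emph{Step 2: the assumptions hold.} Stationarity and independence across units are clear. The number of non-zero terms in $S^{(j)}_{it}$ is binomial with mean at most $4m^{-s}$, so each of its moments is $O(m^{-s})$. Hence $\E|S^{(j)}_{it}|^{2r}\le C$ and $\E|S^{(j)}_{it}|^4\le Cm^{-s(1-2/r)}\to0$.

The process up to time $t$ and the process from $t+h$ onward share fewer than $4m$ of the $\xi_{ik}$, and share none if $h\ge4m$. Setting the shared ones to zero makes the later process independent of the earlier one. This changes it with probability at most $4m^{-s}$. So $a_i(h)\le8m^{-s}$ for $h<4m$ and $a_i(h)=0$ for $h\ge4m$, which gives $a_i(h)\le8\cdot4^sh^{-s}$.

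Next, $x_{it}-u_{it}$ and $\varepsilon_{it}-e_{it}$ tend to zero in $L^4$, so $\varGamma(0)\to1$ and $\E(w_{it}^2)\to1$. By (I), the autocovariances of $w_{it}$ at non-zero lags have absolute sum at most $Cm^{1-s(1-2/r)}\to0$. Thus Assumptions \ref{a1}--\ref{a2} hold, with $\varSigma=\varOmega=1$, along any array that selects one of the two models for each $m$.

\emph{Step 3: the differenced data have the same law.} Let $\mathcal D$ collect all $x_{it}$ and all $y_{it}-y_{i,t-1}$ in the sample. Up to a common scale, $\xi_{ik}$ enters $\mathcal D$ through the pattern
\[
\Big(\big(f_0(t-k)\big)_{1\le t\le m},\ \big(f_j(t-k)-f_j(t-1-k)\big)_{2\le t\le m}\Big).
\]
The jumps of $f_0$ and $f_j$ occur at $0$, $m$, $(j+1)m$ and $4m$. They are at least $m$ apart, so a pattern shows at most one jump.

For each of the four jumps and each position $t\in\{2,\dots,m\}$, exactly one $k$ displays that jump at that position. The resulting pattern is the same for $j=1$ and $j=2$. Every other non-zero pattern has $f_0\equiv1$ and no jump, and there are $(3m+1)-2(m-1)$ of these in both models. So the two models have the same non-zero patterns with the same multiplicities. As the $\xi_{ik}$ are independent and identically distributed, $\mathcal D$ has the same law in both.

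\emph{Step 4: the targets differ.} Let $F_j$ be the function $F$ in model $j$. It does not depend on the $\alpha_i$. Since $\hat\beta$ is a function of $\mathcal D$,
\[
F_2(a)=F_1\big(a+\sqrt{nm}(\beta_2-\beta_1)\big).
\]
By hypothesis, $\sqrt{nm}(\beta_2-\beta_1)$ is bounded away from zero along a subsequence. By Theorem \ref{t1}, $F_1$ is uniformly close to a translate of $\varPhi$. So there is an $\epsilon>0$ with $\sup_a|F_1(a)-F_2(a)|>2\epsilon$ for all large $m$ in the subsequence. The events $\mathcal E_j=\{\sup_a|\hat F(a)-F_j(a)|\le\epsilon\}$ are then disjoint.

\emph{Step 5: the fixed effects hide the levels.} Fix such an $m$. Draw the $\alpha_i$ independently from $N(0,K^2)$, and let $\bar\Pb_j$ be the resulting law of the data in model $j$. The data are equivalent to $\mathcal D$ together with $(y_{i1})_{i\le n}$. Couple the two models so that $\mathcal D$ is the same in both. Given all variables other than the $\alpha_i$, the vector $(y_{i1})_{i\le n}$ is normal with covariance $K^2I_n$ in each model, and its mean does not depend on $K$. By dominated convergence, the total variation distance between $\bar\Pb_1$ and $\bar\Pb_2$ tends to zero as $K\to\infty$.

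Choose $K$ so that this distance is at most $1/3$. Then $\bar\Pb_1(\mathcal E_1)+\bar\Pb_2(\mathcal E_2)\le4/3$. So for some $j$ and some fixed $(\alpha_1,\dots,\alpha_n)$, the event $\mathcal E_j$ has probability at most $2/3$. Making this choice for each large $m$ in the subsequence, and taking model 1 otherwise, gives the required array. \qed

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=2pt}
\item Cattaneo, M. D., R. K. Crump, and M. Jansson (2014). Bootstrapping density-weighted average derivatives. \emph{Econometric Theory} 30, 1135--1164.
\item Chudik, A., M. H. Pesaran, and J.-C. Yang (2018). Half-panel jackknife fixed-effects estimation of linear panels with weakly exogenous regressors. \emph{Journal of Applied Econometrics} 33, 816--836.
\item Dhaene, G. and K. Jochmans (2015). Split-panel jackknife estimation of fixed-effect models. \emph{Review of Economic Studies} 82, 991--1030.
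\item Galvao, A. F. and K. Kato (2014). Estimation and inference for linear panel data models under misspecification when both $n$ and $T$ are large. \emph{Journal of Business \& Economic Statistics} 32, 285--309.
\item Gon\c{c}alves, S. (2011). The moving blocks bootstrap for panel linear regression models with individual fixed effects. \emph{Econometric Theory} 27, 1048--1082.
\item Gon\c{c}alves, S. and M. Kaffo (2015). Bootstrap inference for linear dynamic panel data models with individual fixed effects. \emph{Journal of Econometrics} 186, 407--426.
\item Gong, Z. and M. S. Kim (2026). Bootstrap inference for interactive fixed effects models under heteroskedasticity and serial dependence. arXiv:2612.35935.
\item Griliches, Z. and J. A. Hausman (1986). Errors in variables in panel data. \emph{Journal of Econometrics} 31, 93--118.
\item Haeusler, E. (1988). On the rate of convergence in the central limit theorem for martingales with discrete and continuous time. \emph{Annals of Probability} 16, 275--299.
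\item Hall, P. (1984). Central limit theorem for integrated square error of multivariate nonparametric density estimators. \emph{Journal of Multivariate Analysis} 14, 1--16.
\item Hall, P. and C. C. Heyde (1980). \emph{Martingale Limit Theory and Its Application}. Academic Press.
\item Heller, V. and K. Jochmans (2026). Iterated-bootstrap inference for panel-data models. TSE Working Paper 1754.
\item Higgins, A. and K. Jochmans (2024). Bootstrap inference for fixed-effect models. \emph{Econometrica} 92, 411--427.
\item Higgins, A. and K. Jochmans (2025). Inference in dynamic models for panel data using the moving block bootstrap. arXiv:2502.08311.
\item K\"unsch, H. R. (1989). The jackknife and the bootstrap for general stationary observations. \emph{Annals of Statistics} 17, 1217--1241.
\item Newey, W. K. and J. M. Robins (2018). Cross-fitting and fast remainder rates for semiparametric estimation. arXiv:1801.09138.
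\item Nickell, S. (1981). Biases in dynamic models with fixed effects. \emph{Econometrica} 49, 1417--1426.
\item Shao, Q.-M. and H. Yu (1996). Weak convergence for weighted empirical processes of dependent sequences. \emph{Annals of Probability} 24, 2098--2127.
\item Xu, H., W. Miao, G. Dhaene, and J. Beyhum (2026). Bootstrap inference in nonlinear panel data models with interactive fixed effects. arXiv:2604.26826.
\end{list}

\end{document}
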